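\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{indentfirst}
\usepackage[margin=0.8in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\op}{\operatorname}
\newcommand{\ov}{\overline}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}
\newcommand{\frakZ}{\mathfrak{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakT}{\mathfrak{T}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
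\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}
\numberwithin{equation}{theorem}

\title{The Local Logarithmic Cartier Transform without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\frakX\ra\frakS$ be a log smooth morphism of $p$-adic logarithmic formal schemes and let $F:\frakX\ra\frakX'$ lift the exact relative Frobenius of its special fiber. Pullback by $F$ turns integrable $p$-connections into integrable connections. Fersi proved, by log flat descent, that modulo $p^n$ this functor is fully faithful on quasi-coherent quasi-nilpotent objects. We give a short proof of this theorem that uses no descent and no flatness property of $F.$ We show that a nilpotent module $\calE'$ and its $p$-connection are recovered from $F^*\calE'$ by applying differential operators that depend only on the order of nilpotence. These operators are obtained from the Cartier isomorphism in degree zero by lifting an idempotent. The argument does not need quasi-coherence.
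\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Let $X\ra S$ be a smooth morphism in characteristic $p,$ with relative Frobenius $X\ra X'.$ \emph{Cartier descent} identifies quasi-coherent modules on $X'$ with quasi-coherent modules on $X$ carrying an integrable connection of zero $p$-curvature (\cite{Katz} 5.1). Given a lifting of Frobenius modulo $p^2,$ Ogus and Vologodsky extended it to an equivalence between quasi-nilpotent Higgs modules and quasi-nilpotent connections, the \emph{local Cartier transform} (\cite{OV} 2.11). Shiho lifted this equivalence modulo $p^n,$ with $p$-connections in place of Higgs fields (\cite{Shiho} 3.1). His proof, modeled on Berthelot's \cite{Ber00}, rests on faithfully flat descent along Frobenius.

For a log smooth morphism, Frobenius need not be flat. Fersi \cite{SF1} showed that Shiho's functor is nevertheless fully faithful. That proof establishes the log flatness of Frobenius and of a morphism of groupoids induced by it, constructs divided powers on the diagonal ideal of the self-product of Frobenius, and applies a descent theorem for Kummer log flat coverings. The purpose of this article is to prove the same theorem without any of these steps.
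\end{parag}

\begin{parag}
Let us state the result. Let $W$ be the ring of Witt vectors of a perfect field of characteristic $p.$ Consider a log smooth morphism $\frakX\ra\frakS$ over $W$ and a lifting $F:\frakX\ra\frakX'$ of the exact relative Frobenius. An index $n$ denotes reduction modulo $p^n.$ The differential of $F$ is divisible by $p,$ and $dF/p$ defines a functor \eqref{Phi}
$$
\Phi_n:p\text{-}\op{MIC}(\frakX'_n/\frakS_n)\ra\op{MIC}(\frakX_n/\frakS_n),\qquad \calE'\mapsto F_n^*\calE',
$$
from modules with an integrable $p$-connection to modules with an integrable connection. In the presence of frames in the sense of Kato and Saito \cite{KS}, one also has formal groupoids $P_{\frakX/\frakS,r}$ for $r=0,1$ \eqref{groupoids} and categories $r\text{-}\op{MHS}(\frakX_n/\frakS_n)$ of modules stratified with respect to them. The lifting $F$ induces a morphism $P_{\frakX/\frakS,0}\ra P_{\frakX'/\frakS,1},$ hence a pullback functor $\Psi_n$ \eqref{Psi}. The following is the main theorem of \cite{SF1}, where it is stated for quasi-coherent modules.
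\end{parag}

\begin{theorem}[\ref{equivstrat}, \ref{square}, \ref{ff}]\label{main}
Let $(\frakX,Q)$ and $(\frakX',Q')$ be framed fs logarithmic $p$-adic formal schemes, log smooth over a framed fs base $(\frakS,P)$ which is log flat and locally of finite type over $W.$ Let $F:(\frakX,Q)\ra(\frakX',Q')$ be an $(\frakS,P)$-morphism whose special fiber is the exact relative Frobenius of $X/S.$ Then, for every $n\ge1,$ the functor $\Phi_n$ preserves quasi-nilpotence and there is a commutative diagram
$$
\begin{tikzcd}
1\text{-}\op{MHS}(\frakX_n'/\frakS_n) \ar{rr}{\Psi_n} \ar{d} & & 0\text{-}\op{MHS}(\frakX_n/\frakS_n) \ar{d} \\
p\text{-}\op{MIC}^{qn}(\frakX_n'/\frakS_n) \ar{rr}{\Phi_n} & & \op{MIC}^{qn}(\frakX_n/\frakS_n)
\end{tikzcd}
$$
whose vertical arrows are equivalences and whose horizontal arrows are fully faithful. The same holds for the full subcategories of quasi-coherent objects.
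\end{theorem}

\begin{parag}
Full faithfulness comes from the following local statement. Let $A$ and $A'$ be the local rings of $\frakX_n$ and $\frakX'_n$ at a geometric point. In logarithmic coordinates, an integrable connection gives a module over a ring of differential operators $D=A[\nabla_1,\dots,\nabla_d],$ and an integrable $p$-connection gives a module over a similar ring $D'=A'[\theta_1,\dots,\theta_d].$ Let $J$ be the ideal $(p,\theta_1,\dots,\theta_d)$ of $D'.$
\end{parag}

\begin{theorem}[\ref{projector}]\label{main2}
For every $N\ge1,$ there exist $\Pi,\Theta_1,\dots,\Theta_d\in D$ with the following property. If $E$ is a $D'$-module killed by $J^N,$ then $E\ra A\otimes_{A'}E$ is injective, $\Pi$ acts on $A\otimes_{A'}E$ as a projector onto $E,$ and $\Theta_j$ acts on $E$ as $\theta_j.$
\end{theorem}

A horizontal morphism commutes with every element of $D,$ so it preserves $E$ and commutes with the $\theta_j.$ The proof of \ref{main2} takes about a page. It relies on two classical facts about the sheaf $\Ox_X$ in characteristic $p,$ recalled in \ref{classical}. The full faithfulness of $\Phi_n$ is proved in section 6 and uses only sections 3 and 4. Section 5 and the appendix contain the translation into stratifications. No result of \cite{SF1} is used.

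\begin{parag}
Inverting a Frobenius pullback by a differential operator is an old idea. Katz proves Cartier descent in this way (\cite{Katz} 5.1), and the operator of \ref{modp} is the logarithmic form of his projector. Garnier's \emph{Dwork operator} does the same for arithmetic $\mathcal{D}$-modules of nonnegative level on smooth formal schemes (\cite{Garnier}, see also \cite{Abe} 2.2). The bimodule of \ref{bimodule} is a truncated analogue of Berthelot's bimodule $F^*\mathcal{D}$ \cite{Ber00} and of the splitting module of Ogus and Vologodsky \cite{OV}. Our contribution is the construction of the operators of \ref{main2} for $p$-connections, on any log smooth scheme and for any lifting $F.$ The functors and groupoids are those of \cite{Shiho} and \cite{SF1}, and section 5 and the appendix are a condensed version of the usual calculus of stratifications.

Among related results, Esnault and Groechenig proved full faithfulness for vector bundles with logarithmic poles along a strict normal crossings divisor, when $p$ is odd and the $p$-connection vanishes modulo $p$ (\cite{EG} \S3.2). For such divisors, Terentiuk obtains a parabolic Cartier equivalence in characteristic $p$ from de Rham stacks \cite{Ter}. In \cite{SF4}, Fersi dispenses with frames and refines $\Phi_n$ to an equivalence between categories of indexed modules, by means of faithfully flat descent for indexed algebras. We do not study the essential image here.
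\end{parag}

\section{Notations and conventions}

\begin{parag}
Formal schemes are $p$-adic formal schemes over $W,$ and $\op{Spf}W$ has the trivial logarithmic structure. Logarithmic structures are fs and are written multiplicatively. Sheaves are taken on small \'etale sites. We write $\frakX_n$ for the reduction of $\frakX$ modulo $p^n,$ and $X=\frakX_1.$ Thus $\calM_X=\calM_{\frakX}/(1+p\Ox_{\frakX}).$ For a morphism $f,$ we denote by $f^{\#}$ and $f^{\flat}$ the induced maps on structural rings and on logarithmic structures.
\end{parag}

\begin{parag}
For $I\in\N^d,$ we set $|I|=\sum_iI_i,$ $x^I=\prod_ix_i^{I_i}$ and, in a PD-algebra, $x^{[I]}=\prod_ix_i^{[I_i]}.$ The standard basis of $\N^d$ is denoted by $\epsilon_1,\dots,\epsilon_d.$
\end{parag}

\section{The exact relative Frobenius}

\begin{parag}\label{setting}
Let $X\ra S$ be log smooth in characteristic $p,$ and let $X''$ be its base change by the Frobenius of $S$ among fine logarithmic schemes. The relative Frobenius $X\ra X''$ is the composition of a purely inseparable morphism $F_1:X\ra X',$ the \emph{exact relative Frobenius}, and a log \'etale morphism $X'\ra X''$ (\cite{Kat89} 4.10, \cite{Ogus2018} IV 3.3.8). If $\pi:X'\ra X$ is the projection, then $\pi\circ F_1$ is the absolute Frobenius of $X$ and $\pi^*\omega^1_{X/S}=\omega^1_{X'/S}.$ Since $F_1$ is a universal homeomorphism, we regard all sheaves as sheaves on $X.$

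From now on, $\frakS$ is locally of finite type over $W,$ the logarithmic formal schemes $\frakX$ and $\frakX'$ are log smooth over $\frakS$ and flat over $W,$ and $F:\frakX\ra\frakX'$ is an $\frakS$-morphism lifting $F_1.$ This covers the situation of \ref{main}. Indeed, $\frakX_n$ and $\frakX'_n$ are then log flat over $W/p^n,$ hence flat because the logarithmic structure of $W/p^n$ is trivial (\cite{Ogus2018} IV 4.1.2 and 4.3.5).
\end{parag}

\begin{parag}\label{coord}
\'Etale locally, $\frakX$ has \emph{coordinates}, that is, sections $m_1,\dots,m_d$ of $\calM_{\frakX}$ such that the $\dlog m_i$ form a basis of $\omega^1_{\frakX/\frakS}.$ Write $da=\sum_i\partial_i(a)\dlog m_i.$ The derivations $\partial_i$ commute because the forms $\dlog m_i$ are closed. Local liftings $m_j'\in\calM_{\frakX'}$ of the $\pi^{\flat}m_j$ are coordinates of $\frakX',$ with derivations $\partial'_j.$ Since $F^{\flat}m_j'$ and $m_j^p$ agree on $X,$ we have locally
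\begin{equation}\label{Fm}
F^{\flat}m_j'=(1+pb_j)\,m_j^p,\qquad b_j\in\Ox_{\frakX}.
\end{equation}
As $\omega^1_{\frakX/\frakS}$ has no $p$-torsion, $dF$ is uniquely divisible by $p,$ and $dF/p$ sends $\dlog m'_j$ to the closed form
\begin{equation}\label{zeta}
\zeta_j=\dlog m_j+\frac{db_j}{1+pb_j}=\sum_ic_{ij}\dlog m_i,\qquad c_{ij}\equiv\delta_{ij}+\partial_i(b_j)\pmod p.
\end{equation}
\end{parag}

\begin{parag}\label{classical}
We use the following two facts, which hold for every log smooth morphism $X\ra S$ in characteristic $p.$
\begin{enumerate}
\item The map $F_1^{\#}$ identifies $\Ox_{X'}$ with the kernel of $d:\Ox_X\ra\omega^1_{X/S}.$ This is the Cartier isomorphism in degree zero (\cite{Kat89} 4.12 (1)).
\item On $\Ox_X,$ we have $\partial_i^p=\partial_i$ (\cite{Ogus94} 1.2.2).
\end{enumerate}
\end{parag}

\begin{lemma}\label{modp}
\begin{enumerate}
\item The endomorphism $\ov h=\prod_i(1-\partial_i^{p-1})$ of $\Ox_X$ is a projector onto $\Ox_{X'}.$ It satisfies $\ov h\circ\partial_i=0$ and $\ov h(c_{ij})=\delta_{ij}.$
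\item For every $s\ge1,$ the map $F_s^{\#}:\Ox_{\frakX'_s}\ra\Ox_{\frakX_s}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{classical} (2), the operators $1-\partial_i^{p-1}$ are commuting projectors onto the kernels of the $\partial_i,$ and $(1-\partial_i^{p-1})\partial_i=0.$ So (1) follows from \ref{classical} (1) and \eqref{zeta}. By flatness over $W,$ the map $F_s^{\#}$ induces the injection $F_1^{\#}$ on each graded piece of the $p$-adic filtration. This gives (2).
\end{proof}

\section{The logarithmic Shiho functor}

We fix an integer $n\ge1$ for the rest of the article.

\begin{parag}\label{conn}
Let $\lambda\in\{1,p\}.$ A \emph{$\lambda$-connection} on an $\Ox_{\frakX_n}$-module $\calE$ is an additive map $\nabla:\calE\ra\calE\otimes\omega^1_{\frakX_n/\frakS_n}$ such that $\nabla(ax)=a\nabla(x)+\lambda x\otimes da.$ In coordinates, write $\nabla(x)=\sum_i\nabla_i(x)\otimes\dlog m_i.$ Then $\nabla$ is integrable if and only if the $\nabla_i$ commute. In that case we set
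\begin{equation}\label{nablaI}
\nabla_I=\prod_{i=1}^d\prod_{j=0}^{I_i-1}(\nabla_i-j\lambda),\qquad I\in\N^d.
\end{equation}
We call $\nabla$ \emph{quasi-nilpotent} if, in every system of coordinates, each section of $\calE$ is locally killed by all but finitely many $\nabla_I.$ The appendix shows that it is enough to check this in one system. We denote by $\op{MIC}$ (resp.\ $p\text{-}\op{MIC}$) the category of modules with an integrable $1$-connection (resp.\ $p$-connection), and we indicate quasi-nilpotent objects by the exponent $qn.$ The components of a $p$-connection on $\frakX'_n$ in the coordinates $m_j'$ are denoted by $\theta_j.$
\end{parag}

\begin{parag}\label{Phi}
Let $(\calE',\nabla')$ be an object of $p\text{-}\op{MIC}(\frakX'_n/\frakS_n).$ On $F_n^*\calE'=\Ox_{\frakX_n}\otimes_{\Ox_{\frakX'_n}}\calE',$ set
\begin{equation}\label{shiho}
\nabla(a\otimes x)=(1\otimes x)\otimes da+\sum_j(a\otimes\theta_jx)\otimes\zeta_j.
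\end{equation}
The last sum is $a\cdot(\op{Id}\otimes\frac{dF}{p})(\nabla'x),$ so it is independent of the coordinates. The formula is compatible with the tensor product because $d(F^{\#}a')=p\sum_jF^{\#}(\partial_j'a')\zeta_j.$ It therefore defines a connection. Since the $\zeta_j$ are closed and the $\theta_j$ commute, its curvature sends $1\otimes x$ to $\sum_{l,j}(1\otimes\theta_l\theta_jx)\otimes\zeta_l\wedge\zeta_j=0.$ This defines the functor $\Phi_n:(\calE',\nabla')\mapsto(F_n^*\calE',\nabla).$
\end{parag}

\begin{parag}\label{rings}
Fix a geometric point of $X$ and coordinates near it as in \ref{coord}. Let $A$ and $A'$ be the stalks of $\Ox_{\frakX_n}$ and $\Ox_{\frakX'_n}.$ Consider the rings of differential polynomials
$$
D=\bigoplus_{I\in\N^d}A\,\nabla^I,\qquad D'=\bigoplus_{I\in\N^d}A'\,\theta^I,
$$
in commuting variables $\nabla_i$ (resp.\ $\theta_i$) subject to $\nabla_ia=a\nabla_i+\partial_i(a)$ (resp.\ $\theta_ia'=a'\theta_i+p\,\partial'_i(a')$). The stalk of a module with an integrable connection (resp.\ $p$-connection) is a left module over $D$ (resp.\ $D'$). For any left $D'$-module $E,$ the computation of \ref{Phi} shows that
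\begin{equation}\label{action}
\nabla_i(a\otimes x)=\partial_i(a)\otimes x+\sum_jac_{ij}\otimes\theta_jx
\end{equation}
makes $A\otimes_{A'}E$ a left $D$-module, functorially in $E.$ This describes $\Phi_n$ on stalks.
\end{parag}

\section{Groupoids and stratifications}

In this section, $\frakX,$ $\frakX',$ $\frakS$ and $F$ are framed as in \ref{main}.

\begin{parag}\label{groupoids}
A \emph{frame} on $\frakX$ is a morphism $Q\ra\Gamma(\frakX,\ov{\calM}_{\frakX})$ that lifts \'etale locally to a chart. Let $\frakY=\frakX\times^{\op{log}}_{\frakS,[Q]}\frakX$ classify the pairs of $\frakS$-morphisms $T\ra\frakX$ that induce the same map $Q\ra\Gamma(T,\ov{\calM}_T).$ It is a groupoid over $\frakX.$ By (\cite{KS} 4.2.3, 4.2.5 and 4.2.8), applied modulo each power of $p,$ it is representable and log \'etale over $\frakX\times_{\frakS}^{\op{log}}\frakX,$ its projections $p_1,p_2$ are strict, and the diagonal $\frakX\ra\frakY$ is a strict immersion with conormal sheaf $\omega^1_{\frakX/\frakS}.$ Near the diagonal, we can thus write $p_2^{\flat}m_i=(1+\eta_i)\,p_1^{\flat}m_i.$ In the conormal sheaf, $\eta_i$ has class $\dlog m_i$ and $p_2^{\#}a-p_1^{\#}a$ has class $da.$

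Set $\frakR_0=\frakY.$ Let $\frakR_1$ be the \emph{dilatation} of $\frakY$ along $X,$ that is, the universal $W$-flat formal scheme over $\frakY$ whose special fiber maps into the diagonal $X.$ For $r=0,1,$ the groupoid $P_{\frakX/\frakS,r}$ is the $p$-adically completed PD-envelope of $\frakX\ra\frakR_r.$ We denote by $\calP_r$ its structural ring, viewed as an $\Ox_{\frakX}$-algebra through $p_1,$ by $\calI_r\supset\calI_r^{[2]}$ its completed PD-filtration, and by $\delta:\calP_r\ra\calP_r\widehat{\otimes}_{\Ox_{\frakX}}\calP_r$ the PD-morphism induced by the composition law of $\frakY.$ Primes indicate the same objects for $\frakX'.$
\end{parag}

\begin{lemma}\label{local}
In coordinates, $\calP_r$ is the $p$-adic completion of the PD-polynomial algebra $\Ox_{\frakX}\langle\xi_1,\dots,\xi_d\rangle,$ where $\eta_i=p^r\xi_i.$ Moreover,
$$
\delta(\xi_i)=\xi_i\otimes1+1\otimes\xi_i+p^r\xi_i\otimes\xi_i,\qquad
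p_2^{\#}(a)\equiv a+p^r\sum_i\partial_i(a)\xi_i\pmod{\calI_r^{[2]}}.
$$
\end{lemma}

\begin{proof}
Let $\rho:\frakZ\ra\frakT$ be an \'etale morphism of $W$-flat formal schemes which is an isomorphism over a closed formal subscheme $\frakX\subset\frakT.$ Then $\rho$ identifies the PD-envelopes of $\frakX$ modulo any power of $p,$ since these depend only on the infinitesimal neighborhoods. It also identifies the dilatations along $X.$ Indeed, by the universal property, the dilatation of $\frakZ$ is the base change by $\rho$ of that of $\frakT,$ so the morphism between them is \'etale and is an isomorphism modulo $p.$ In particular, $\calP_r$ is compatible with \'etale localization on $\frakX.$

The projection $p_1$ is strict and log smooth, hence smooth. So, on an open neighborhood of the diagonal, $(p_1,\eta):\frakY\ra\widehat{\mathbb{A}}^d_{\frakX}$ is \'etale and is an isomorphism over the zero section. We may thus replace $\frakY$ by $\widehat{\mathbb{A}}^d_{\frakX},$ whose dilatation is the affine space with coordinates $\eta_i/p.$ This proves the first assertion. By the definition of $\eta_i,$ we have $\delta(1+\eta_i)=(1+\eta_i)\otimes(1+\eta_i).$ The formula for $\delta(\xi_i)$ follows because $\calP_r\widehat{\otimes}\calP_r$ has no $p$-torsion. The last formula restates the description of the conormal sheaf.
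\end{proof}

\begin{parag}\label{strat}
An object of $r\text{-}\op{MHS}(\frakX_n/\frakS_n)$ is an $\Ox_{\frakX_n}$-module $\calE$ with a \emph{stratification}: a $\calP_r$-linear isomorphism $\varepsilon:\calP_r\otimes\calE\ra\calE\otimes\calP_r$ which is the identity modulo $\calI_r$ and satisfies the cocycle condition. Over a groupoid, the last two conditions imply invertibility. Setting $t(x)=\varepsilon(1\otimes x),$ a stratification therefore amounts to an additive map $t:\calE\ra\calE\otimes\calP_r$ such that
\begin{equation}\label{axioms}
t(x)\equiv x\otimes1\pmod{\calI_r},\qquad t(ax)=t(x)\,p_2^{\#}(a),\qquad(t\otimes\op{Id})\circ t=(\op{Id}\otimes\delta)\circ t.
\end{equation}
By \ref{local}, the canonical map $\omega^1_{\frakX/\frakS}\ra\calI_r/\calI_r^{[2]}$ is $p^r$ times a unique isomorphism, which sends $\dlog m_i$ to $\xi_i.$ Through this isomorphism, the class of $t(x)-x\otimes1$ is a section $\nabla(x)$ of $\calE\otimes\omega^1_{\frakX_n/\frakS_n},$ and $\nabla$ is a $p^r$-connection by the last formula of \ref{local}.
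\end{parag}

\begin{proposition}\label{equivstrat}
For $r=0,1,$ the functor $(\calE,t)\mapsto(\calE,\nabla)$ is an equivalence from $r\text{-}\op{MHS}(\frakX_n/\frakS_n)$ to the category of $\Ox_{\frakX_n}$-modules with a quasi-nilpotent integrable $p^r$-connection. The same holds for $\frakX'.$
\end{proposition}

\begin{proof}
This is proved in the appendix.
\end{proof}

\begin{lemma}\label{phi}
The morphism $G:\frakY\ra\frakY'$ induced by $F$ lifts uniquely to a PD-morphism $\varphi:P_{\frakX/\frakS,0}\ra P_{\frakX'/\frakS,1},$ which is a morphism of groupoids. The class of $\varphi^{\#}(\xi'_j)$ in $\calI_0/\calI_0^{[2]}=\omega^1_{\frakX/\frakS}$ is $\zeta_j.$
\end{lemma}

\begin{proof}
By \eqref{Fm},
$$
1+G^{\#}(\eta'_j)=(1+\eta_j)^p\,\frac{1+p\,p_2^{\#}b_j}{1+p\,p_1^{\#}b_j}.
$$
Since $\eta_j^p=p!\,\eta_j^{[p]}$ in $\calP_0,$ we get $G^{\#}(\eta'_j)=pw_j$ with $w_j\in\calI_0$ of class $\zeta_j.$ The universal properties of the dilatation and of the PD-envelope now give $\varphi,$ with $\varphi^{\#}(\xi'_j)=w_j.$ By \ref{local}, a morphism from a $W$-flat formal scheme to $P_{\frakX'/\frakS,1}$ is determined by its composition with the map to $\frakY'.$ Hence $\varphi$ is unique, and it respects the groupoid structures because $G$ does.
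\end{proof}

\begin{parag}\label{Psi}
Pullback by $\varphi$ defines the functor
$$
\Psi_n:1\text{-}\op{MHS}(\frakX'_n/\frakS_n)\ra0\text{-}\op{MHS}(\frakX_n/\frakS_n),\qquad(\calE',\varepsilon')\mapsto(F_n^*\calE',\varphi_n^*\varepsilon').
$$
\end{parag}

\begin{proposition}\label{square}
The functor $\Phi_n$ preserves quasi-nilpotence, and it corresponds to $\Psi_n$ under the equivalences of \ref{equivstrat}.
\end{proposition}

\begin{proof}
Let $t'$ be a stratification on $\calE',$ so that $t'(x)\equiv x\otimes1+\sum_j\theta_jx\otimes\xi'_j$ modulo $\calI_1'^{[2]}.$ By \ref{phi}, its pullback $t$ satisfies
$$
t(1\otimes x)\equiv(1\otimes x)\otimes1+\sum_j(1\otimes\theta_jx)\otimes\zeta_j\pmod{\calI_0^{[2]}}.
$$
So the connection attached to $t$ is \eqref{shiho}. Both assertions now follow from \ref{equivstrat}.
\end{proof}

\section{Full faithfulness}

We return to the setting of \ref{setting}, without frames, and use the notation of \ref{rings}.

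\begin{parag}\label{bimodule}
Let $J$ be the kernel of the ring homomorphism $D'\ra A'/p$ that sends every $\theta_i$ to $0.$ The relation $\theta_ia'=a'\theta_i+p\,\partial_i'(a')$ shows, by induction on $l,$ that
\begin{equation}\label{powers}
J^l=\sum_{s+|I|\ge l}p^sA'\theta^I.
\end{equation}
Fix $N\ge1$ and set
$$
R=D'/J^N=\bigoplus_{|I|<N}(A'/p^{N-|I|})\,\theta^I,\qquad B=A\otimes_{A'}R=\bigoplus_{|I|<N}(A/p^{N-|I|})\,\theta^I.
$$
By \ref{modp} (2), we have $R\subset B.$ We write $\one$ for the element $1\otimes1$ of $B.$

Formula \eqref{action} makes $B$ a left $D$-module. By functoriality, \emph{the action of $D$ commutes with right multiplication by $R.$} In particular, $D$ preserves the filtration
$$
B\supset BJ\supset\dots\supset BJ^N=0,
$$
and $\nabla_i$ acts on $B/BJ=A/p$ as $\partial_i.$ Hence the operator
$$
h=\prod_{i=1}^d(1-\nabla_i^{p-1})\in D
$$
acts on $B/BJ$ as the projector $\ov h$ of \ref{modp}.
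\end{parag}

\begin{lemma}\label{cyclic}
If $v\in\one+BJ,$ then $Dv=B.$
\end{lemma}

\begin{proof}
Set $\tau_i=h\nabla_i.$ The relations $\ov h\circ\partial_i=0$ and $\ov h(c_{ij})=\delta_{ij}$ give
$$
\tau_i(B)\subset BJ,\qquad\tau_i(\one)=\sum_jh(c_{ij}\otimes1)\,\theta_j\in\theta_i+BJ^2.
$$
Since $\tau_i$ is right $R$-linear, it maps $\theta^I+BJ^{|I|+1}$ into $\theta^{I+\epsilon_i}+BJ^{|I|+2}.$ By induction, $\tau^I(v)\in\theta^I+BJ^{|I|+1}$ for all $I.$ Therefore, for $a\in A$ and $s+|I|=l,$
$$
p^sa\,\tau^I(v)\equiv p^sa\,\theta^I\pmod{BJ^{l+1}}.
$$
By \eqref{powers}, this shows that $BJ^l\subset Dv+BJ^{l+1}$ for every $l\ge0.$ As $BJ^N=0,$ we get $B=Dv.$
\end{proof}

\begin{theorem}\label{projector}
There exist $\Pi,\Theta_1,\dots,\Theta_d\in D$ such that, for every left $R$-module $E$:
\begin{enumerate}
\item the map $E\ra A\otimes_{A'}E,$ $x\mapsto1\otimes x,$ is injective, and $\Pi$ acts on $A\otimes_{A'}E$ as a projector onto its image;
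\item $\Theta_j(1\otimes x)=1\otimes\theta_jx$ for all $x\in E$ and all $j.$
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $h^2-h$ maps $B$ into $BJ,$ so $(h^2-h)^N$ kills $B.$ So does $p^n.$ Hence $h$ generates a finite ring of endomorphisms of $B,$ and some power $e=h^q,$ $q\ge1,$ acts on $B$ as an idempotent. On $B/BJ,$ it still acts as $\ov h.$ Thus $v=e(\one)$ belongs to $\one+BJ,$ and $eB\subset R+BJ.$ Applying $e$ to this inclusion gives $eB\subset vR+(eB)J.$ Iterating $N$ times, we obtain
$$
eB=vR.
$$
By \ref{cyclic}, there exists $g\in D$ with $g(v)=\one.$ Set $\Pi=ge.$ Then
$$
\Pi(\one)=\one,\qquad\Pi(B)=g(v)R=R.
$$
So $\Pi$ is a right $R$-linear projector of $B$ onto $R.$ By \ref{cyclic} applied to $\one,$ there also exist $\Theta_j\in D$ with $\Theta_j(\one)=\theta_j.$ Since $A\otimes_{A'}E=B\otimes_RE$ as $D$-modules, both assertions follow by tensoring with $E$ over $R.$
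\end{proof}

\begin{theorem}\label{ff}
The restriction of $\Phi_n$ to $p\text{-}\op{MIC}^{qn}(\frakX'_n/\frakS_n)$ is fully faithful.
\end{theorem}

\begin{proof}
Let $E$ be a stalk of a quasi-nilpotent object $\calE',$ and let $E[N]$ be the $D'$-submodule of elements killed by $J^N.$ Let $x\in E.$ By \eqref{nablaI} with $\lambda=p,$ there exists $M$ such that $\theta_i^Mx\in p\,\Z[\theta_i]\,x$ for all $i.$ Then $\theta_i^{Mn}x=0,$ and \eqref{powers} shows that $x\in E[N]$ for large $N.$ So $E$ is the increasing union of the $E[N].$ Since tensor products commute with filtered colimits, \ref{projector} (1) implies that $\calE'\ra F_n^*\calE'$ is injective. In particular, $\Phi_n$ is faithful.

Let $\calE_1'$ and $\calE_2'$ be quasi-nilpotent, with stalks $E_1$ and $E_2,$ and let $u:F_n^*\calE'_1\ra F_n^*\calE'_2$ be a horizontal morphism. On stalks, $u$ is $D$-linear. Given $x\in E_1,$ choose $N$ such that $x\in E_1[N]$ and $u(1\otimes x)$ comes from $A\otimes_{A'}E_2[N].$ With the operators of \ref{projector} for this $N,$ we have
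$$
u(1\otimes x)=u(\Pi(1\otimes x))=\Pi(u(1\otimes x))=1\otimes y
$$
for some $y\in E_2[N],$ and then
$$
u(1\otimes\theta_jx)=u(\Theta_j(1\otimes x))=\Theta_j(1\otimes y)=1\otimes\theta_jy.
$$
This holds at every geometric point. Hence $u$ maps the subsheaf $\calE'_1$ into the subsheaf $\calE'_2,$ and its restriction $u':\calE'_1\ra\calE'_2$ is $\Ox_{\frakX'_n}$-linear and horizontal. Finally, $u=F_n^*u'$ by $\Ox_{\frakX_n}$-linearity.
\end{proof}

\begin{proof}[Proof of \ref{main}]
By \ref{equivstrat} and \ref{square}, the diagram is defined and commutative, and its vertical arrows are equivalences. By \ref{ff}, $\Phi_n$ is fully faithful, hence so is $\Psi_n.$ The vertical arrows do not change the underlying modules and $F_n^*$ preserves quasi-coherence, which gives the last assertion.
\end{proof}

\begin{remark}
If all the $b_j$ in \eqref{Fm} vanish, then $c_{ij}=\delta_{ij},$ and one can take $\Pi=e$ and $\Theta_j=\nabla_j.$ In general the matrix $(c_{ij})$ is not even invertible: for the lifting $z'\mapsto z^p$ on the affine line with trivial logarithmic structure, $dF/p$ sends $dz'$ to $z^{p-1}dz.$ The relation $\ov h(c_{ij})=\delta_{ij}$ replaces invertibility in \ref{cyclic}.
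\end{remark}

\appendix

\section{Appendix: stratifications and the binomial series}

\begin{proof}[Proof of \ref{equivstrat}]
Set $\lambda=p^r$ and choose coordinates. By \ref{local}, an additive map $t:\calE\ra\calE\otimes\calP_r$ is a locally finite sum $t(x)=\sum_It_I(x)\,\xi^{[I]},$ with additive endomorphisms $t_I$ of $\calE.$ Write $\xi_i$ and $\tilde\xi_i$ for $\xi_i\otimes1$ and $1\otimes\xi_i,$ and set $(\xi*\tilde\xi)_i=\xi_i+\tilde\xi_i+\lambda\xi_i\tilde\xi_i.$ The first condition of \eqref{axioms} says that $t_0=\op{Id},$ and the third reads
\begin{equation}\label{cocycle}\tag{A.1}
\sum_{I,K}t_I(t_K(x))\,\xi^{[I]}\tilde\xi^{[K]}=\sum_It_I(x)\,(\xi*\tilde\xi)^{[I]}.
\end{equation}

Suppose that $t$ is a stratification. Its $\lambda$-connection has components $\nabla_i=t_{\epsilon_i}.$ The right side of \eqref{cocycle} is symmetric in $\xi$ and $\tilde\xi,$ so the $t_I$ commute and $\nabla$ is integrable. Comparing the coefficients of $\xi^{[I]}\tilde\xi_i$ gives $t_I\nabla_i=t_{I+\epsilon_i}+\lambda I_it_I.$ Hence $t_I=\nabla_I,$ that is,
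\begin{equation}\label{taylor}\tag{A.2}
t(x)=\sum_I\nabla_I(x)\,\xi^{[I]}.
\end{equation}
Thus $\nabla$ is quasi-nilpotent and determines $t,$ and a linear map is compatible with stratifications if and only if it is horizontal. Note that \eqref{taylor} applies to the stratification $p_2^{\#}$ of $\Ox_{\frakX_n},$ whose $\lambda$-connection has components $\lambda\partial_i.$

Conversely, let $\nabla$ be an integrable $\lambda$-connection satisfying the quasi-nilpotence condition in the chosen coordinates, and define $t$ by \eqref{taylor}. For indeterminates $T=(T_1,\dots,T_d),$ consider the binomial series
$$
L(T,\xi)=\prod_i(1+\lambda\xi_i)^{T_i/\lambda}=\sum_I\Big(\prod_i\prod_{j=0}^{I_i-1}(T_i-j\lambda)\Big)\xi^{[I]}\in\mathbb{Q}[T][[\xi]].
$$
It satisfies
$$
L(T,\xi*\tilde\xi)=L(T,\xi)\,L(T,\tilde\xi),\qquad L(T+U,\xi)=L(T,\xi)\,L(U,\xi).
$$
On the coefficients of the divided monomials, these are identities in $\Z[T,U],$ so we may evaluate them at commuting endomorphisms. The first, at $T_i=\nabla_i,$ is \eqref{cocycle}. Evaluate the second at $T_i=1\otimes\nabla_i$ and $U_i=\lambda\partial_i\otimes1$ on $\Ox_{\frakX_n}\otimes_{\Z}\calE.$ By the Leibniz rule, the multiplication map to $\calE$ intertwines $T_i+U_i$ with $\nabla_i,$ and we obtain $t(ax)=t(x)\,p_2^{\#}(a).$ So $t$ is a stratification inducing $\nabla.$ Being unique, these local stratifications glue.
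\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} T.~Abe, \emph{Explicit calculation of Frobenius isomorphisms and Poincar\'e duality in the theory of arithmetic $\mathcal{D}$-modules}, arXiv:1105.5796.

\bibitem{Ber00} P.~Berthelot, \emph{$\mathcal{D}$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. \textbf{81} (2000).

\bibitem{EG} H.~Esnault and M.~Groechenig, \emph{Cristallinity of rigid flat connections revisited}, arXiv:2309.15949.

\bibitem{SF1} S.~Fersi, \emph{Local logarithmic Cartier transform}, arXiv:2609.25172.

\bibitem{SF4} S.~Fersi, \emph{Lifting the local logarithmic Cartier transform modulo $p^n$}, arXiv:2611.20395.

\bibitem{Garnier} L.~Garnier, \emph{Descente par Frobenius explicite pour les $\mathcal{D}^{\dagger}$-modules}, J. Algebra \textbf{205} (1998), 542--577.

\bibitem{Kat89} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

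\bibitem{KS} K.~Kato and T.~Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES \textbf{100} (2004), 5--151.

\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Ogus94} A.~Ogus, \emph{$F$-crystals, Griffiths transversality, and the Hodge decomposition}, Ast\'erisque \textbf{221} (1994).

\bibitem{Ogus2018} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

\bibitem{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007), 1--138.

\bibitem{Shiho} A.~Shiho, \emph{Notes on generalizations of local Ogus--Vologodsky correspondence}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 793--875.

\bibitem{Ter} G.~Terentiuk, \emph{Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.

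\end{thebibliography}

\end{document}
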